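\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,tikz-cd}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Hils}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\Bounded}{\mathbb B}
\newcommand{\Compact}{\mathbb K}
\newcommand{\Mat}{\mathbb M}
\newcommand{\W}{\mathfrak W}
\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\id}{id}

\title[Homotopy classification for partial group actions]
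{A Short Proof of the Homotopy Classification of Elliptic Boundary
Value Problems for Partial Group Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let an amenable group $\Gamma$ act partially on a compact manifold with
boundary $Y$, topologically freely and by isometries between unions of
components. Let $\A$ be the $C^*$-algebra generated by the shifts and the
Boutet de Monvel operators of order and type zero, and let
$\A_0=C(Y\sqcup\partial Y)\rtimes\Gamma$. We give a short proof of the
classification
\[
\Ell(\A_0,\A)\cong K_0(C_0(T^*Y^\circ)\rtimes\Gamma)\oplus
K_0(C(\partial Y)\rtimes\Gamma)
\]
of Ewert, Savin and Schrohe. It rests on one explicit equivariant
$*$-homomorphism, which splits the relevant six-term sequence in both
degrees. By taking the product of $Y$ with a circle we also show that the
index vanishes on the second summand, without assuming that $\Gamma$ is
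finitely generated or of polynomial growth.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A boundary value problem with shifts is an operator
\[
D=\sum_{g\in\Gamma}D_gu_g\colon L^2(Y)\oplus L^2(\partial Y)
\longrightarrow L^2(Y)\oplus L^2(\partial Y),
\]
where the $D_g$ belong to Boutet de Monvel's calculus
\cite{BM71,RS82,Gru96} on a compact manifold $Y$ and the $u_g$ move
functions along the orbits of a discrete group $\Gamma$. The first step
towards an index formula is to classify the elliptic problems up to stable
homotopy.

Without shifts, this step goes back to Boutet de Monvel \cite{BM71}. Melo,
Nest and Schrohe \cite{MNS03} and Melo, Schick and Schrohe \cite{MSS06}
developed an approach by $K$-theory, based on the kernel and the range of
the boundary symbol map. For isometric actions of groups of polynomial
growth, see Boltachev and Savin \cite{BS20}.

Ewert, Savin and Schrohe \cite{ESS26} treat a domain that is not invariant
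under $\Gamma$. Cutting it along the translates of its boundary produces a
manifold $Y$ on which $\Gamma$ acts only partially. Their main theorem is
the isomorphism
\begin{equation}\label{eq:main}
K_0(C_0(T^*Y^\circ)\rtimes\Gamma)\oplus K_0(C(\partial Y)\rtimes\Gamma)
\cong\Ell(\A_0,\A).
\end{equation}
They add that the index vanishes on the second summand if $\Gamma$ is
finitely generated and of polynomial growth. Their proof starts from a
six-term sequence of mapping cones and then has three parts. The second
summand is realized by special boundary value problems, whose symbols are
obtained by approximation. Injectivity on the first summand is deduced from
a splitting of the $K$-theory of the whole symbol algebra. The index is
computed by means of smooth crossed products, spectral invariance, order
reductions and a homotopy to a problem studied by H\"ormander.

The purpose of this note is to replace these three parts by two
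observations. Let $\W_0$ be the algebra of Wiener--Hopf operators whose
symbol vanishes at infinity.
\begin{enumerate}
\item The map from $C(\partial Y)$ to the lower right corner of the symbol
algebra factors equivariantly through $C(\partial Y)\otimes\W_0$, by the
explicit formula \eqref{eq:Phi}. Tensor products with $\W_0$ have no
$K$-theory. Hence the six-term sequence splits in both degrees, which is
\eqref{eq:main}.
\item The same formula makes sense on the product of $Y$ with a circle.
There it gives a Fredholm operator which is a direct sum of infinitely many
operators on $Y$, all with the symbol whose index we want. Almost all
summands must be invertible, so the index is zero.
\end{enumerate}
The second observation needs no growth condition.

We share with \cite{ESS26} the use of mapping cones and of two published
inputs: Savin's description of $\Ell$-groups \cite{Sav05} and the structure
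of the symbol algebra without shifts \cite{MNS03,MSS06}. The idea of
removing the boundary symbols by means of $K_*(\W_0)=0$ comes from
\cite{MNS03}; the new point is to use this fact a second time, to construct
the split. The symbol underlying \eqref{eq:Phi} is essentially that of
Boutet de Monvel's special problem \cite[Section~5]{BM71}, also used in
\cite{BS20,ESS26}. Adding a variable in order to prove invertibility is a
device of Agmon \cite{Agm62}.

The note is organized as follows. Sections~\ref{sec:partial}
and~\ref{sec:BdM} fix the notation and state the results we quote.
Section~\ref{sec:Gamma} identifies $\A_0$ and $\A/\Compact$ with crossed
products. In Section~\ref{sec:homotopy} we prove the classification
(Theorem~\ref{thm:main}) and the vanishing of the index
(Theorem~\ref{thm:index}). No result of \cite{ESS26} is used.

\section{Partial group actions and crossed products}\label{sec:partial}

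\subsection{Geometric setting}
A partial action of a countable group $\Gamma$ on a space $Y$ consists of
homeomorphisms $\theta_g\colon Y_{g^{-1}}\to Y_g$ between open subsets such
that $\theta_e=\id_Y$ and $\theta_{gh}$ extends $\theta_g\circ\theta_h$. It
is \emph{topologically free} if every finite union of fixed point sets of
maps $\theta_g$, $g\neq e$, has empty interior.

\begin{assumption}\label{ass}
Throughout, $Y$ is a compact Riemannian manifold with boundary, the sets
$Y_g$ are unions of components of $Y$, and the $\theta_g$ are isometries.
\end{assumption}

\begin{example}
In \cite{ESS26}, $\Gamma$ acts isometrically on a manifold containing a
compact domain $M$, and $\Gamma\cdot\partial M$ is a closed hypersurface.
Cutting along it gives a manifold with boundary on which $\Gamma$ still
acts. The part $Y$ coming from $M$ is compact and open, and
$Y_g=Y\cap gY$. So Assumption~\ref{ass} holds.
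\end{example}

We use geodesic normal coordinates
$(x',x_n)\in\partial Y\times[0,\varepsilon)$ on a collar of the boundary,
with covariables $(\xi',\xi_n)$. Isometries preserve normal geodesics, so
\begin{equation}\label{eq:collar}
\theta_g(x',x_n)=(\theta_g(x'),x_n).
\end{equation}
In particular the angle between $\xi\ne0$ and $dx_n$,
\[
\varphi=\arg(\xi_n+i|\xi'|)\in[0,\pi],
\]
is a continuous invariant function on the cosphere bundle of the collar.

\subsection{Crossed products}
A partial action on a $C^*$-algebra $A$ is defined in the same way, with
isomorphisms $A_{g^{-1}}\to A_g$ between closed ideals. All our algebras
consist of functions on spaces lying over $Y$, and $A_g=1_{Y_g}A$. The
crossed product $A\rtimes\Gamma$ is the enveloping $C^*$-algebra of the
$*$-algebra of finite sums $\sum a_g\delta_g$, $a_g\in A_g$; see
\cite{McC95,Exe17}. An equivariant $*$-homomorphism $f$ induces a
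$*$-homomorphism $\tilde f$ of the crossed products. We use three standard
facts.
\begin{enumerate}
\item[(C1)] For an invariant ideal $I\subseteq A$, the sequence
$0\to I\rtimes\Gamma\to A\rtimes\Gamma\to(A/I)\rtimes\Gamma\to0$ is exact
\cite[Proposition~3.1]{ELQ02}.
\item[(C2)] If $B$ is nuclear and carries the trivial action, then
$(A\otimes B)\rtimes\Gamma=(A\rtimes\Gamma)\otimes B$
\cite[Theorem~25.7]{Exe17}.
\item[(C3)] For amenable $\Gamma$, full and reduced crossed products agree
\cite[Proposition~4.2]{McC95}. Thus the conditional expectation
$E\colon\sum a_g\delta_g\mapsto a_e$ is faithful on $A\rtimes\Gamma$.
\end{enumerate}
We abbreviate $K_i^\Gamma(A)=K_i(A\rtimes\Gamma)$. By (C1), equivariant
short exact sequences give six-term sequences in $K_*^\Gamma$.

\subsection{Mapping cones}
The cone of $f\colon A\to B$ is
$C_f=\{(a,b)\in A\oplus C_0((0,1],B): b(1)=f(a)\}$. It is an extension
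\begin{equation}\label{eq:cone}
0\longrightarrow C_0(0,1)\otimes B\longrightarrow C_f\longrightarrow A
\longrightarrow0.
\end{equation}
The cone of an identity map is contractible, and the cones of a morphism of
short exact sequences form a short exact sequence \cite[Lemma~9]{MSS06}.

If $f$ is equivariant, the natural map $C_f\rtimes\Gamma\to C_{\tilde f}$
is an isomorphism. Indeed, by (C1) and (C2) both sides are extensions of
$A\rtimes\Gamma$ by $C_0(0,1)\otimes(B\rtimes\Gamma)$, and the five lemma
applies.

\section{Boutet de Monvel calculus}\label{sec:BdM}

\subsection{Wiener--Hopf operators}
For $f\in C(\R\cup\{\infty\})$, let $T_f$ be the compression of the Fourier
multiplier $f(D_n)$ to $L^2(\R_+)$. Let $\W$ be the $C^*$-algebra on
$L^2(\R_+)\oplus\C$ generated by the operators $T_f\oplus0$ and the compact
operators.

Put $z(\xi_n)=(\xi_n+i)/(\xi_n-i)$. The Laguerre functions
$e_l=T_z^l(\sqrt2e^{-x_n})$, $l\ge0$, together with $e_{-1}=(0,1)$, form an
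orthonormal basis of $L^2(\R_+)\oplus\C$. Hence $\W$ is the Toeplitz
algebra generated by the shift $S\colon e_l\mapsto e_{l+1}$, and
\[
S^*S=1,\qquad SS^*=1-p,\qquad\text{where }p=\diag(0,1).
\]
We write $w\mapsto\dot w$ for the symbol map $\W\to C(S^1)$, with
$\dot S(\zeta)=\zeta$. It vanishes on the compact operators, and
$\dot w\circ z=f$ for $w=T_f\oplus 0$. Let
\[
\W_0=\{w\in\W:\dot w(1)=0\}.
\]
This nuclear algebra contains $p$ and $S-1$. Bott periodicity, in the form
proved by Cuntz \cite{Cun84}, states that $K_*(B\otimes\W_0)=0$ for every
$C^*$-algebra $B$. With (C2) and \eqref{eq:cone} this gives the following.

\begin{lemma}\label{lem:bott}
Let $f\colon A\to B\otimes\W_0$ be equivariant, with the trivial action on
$\W_0$. Then the projection $C_f\to A$ induces isomorphisms
$K_i^\Gamma(C_f)\cong K_i^\Gamma(A)$ for $i=0,1$. \qed
\end{lemma}

\subsection{Principal symbols}
Let $\Hils=L^2(Y)\oplus L^2(\partial Y)$, and let $\Psi(Y,\partial Y)$ be
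the $*$-algebra of classical Boutet de Monvel operators of order and type
zero,
\begin{equation}\label{eq:BdM}
D=\begin{pmatrix}A_++G&K\\T&R\end{pmatrix}\colon\Hils\longrightarrow\Hils.
\end{equation}
Here $A_+$ is a truncated pseudodifferential operator with the transmission
property, $G$, $K$ and $T$ are singular Green, potential and trace
operators, and $R$ is a pseudodifferential operator on $\partial Y$; see
\cite{RS82,Gru96}. Set $\Sigma=\overline{\Psi(Y,\partial Y)}/\Compact$.

The interior and the boundary principal symbol give an embedding
\cite[2.3.4.4, Theorem~1]{RS82}
\begin{equation}\label{eq:ambient}
\Sigma\subseteq C(S^*Y)\oplus C(S^*\partial Y,\W).
\end{equation}
For $(a,b)\in\Sigma$, the operator $b(x',\xi')$ equals
$T_{a(x',0,\xi',\cdot)}\oplus0$ up to a compact operator, with $a$ extended
homogeneously of degree zero. Since $z(\xi_n/|\xi'|)=e^{2i\varphi}$, this
means that
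\begin{equation}\label{eq:compat}
a(x',0,\xi)=\dot b(x',\xi'/|\xi'|)(e^{2i\varphi})\qquad\text{for }\xi'\ne0.
\end{equation}
The transmission property gives $a(x',0,0,1)=a(x',0,0,-1)$. This common
value defines a $*$-homomorphism $\Sigma\to C(\partial Y)$. We call its
kernel $J$.

\begin{theorem}[{\cite{MNS03}; \cite[Theorems 3 and 4]{MSS06}}]
The following sequences are exact, where $\sigma_{\mathrm b}(a,b)=b$:
\begin{gather}
0\longrightarrow J\longrightarrow\Sigma\longrightarrow C(\partial Y)
\longrightarrow0,\label{eq:ses1}\\
0\longrightarrow C_0(S^*Y^\circ)\longrightarrow J
\xrightarrow{\ \sigma_{\mathrm b}\ }C(S^*\partial Y)\otimes\W_0
\longrightarrow0.\label{eq:ses2}
\end{gather}
\end{theorem}

The references state this in the form that $\sigma_{\mathrm b}$ has kernel
$C_0(S^*Y^\circ)$ and range $C(S^*\partial Y,\W_0)+C(\partial Y)\cdot1$ on
$\Sigma$; we apply their result to each component of $Y$. If $\dim Y=1$,
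then $S^*\partial Y$ is empty and $J=C_0(S^*Y^\circ)$, so the sequences
are exact in this case too.

We let $f\in C(Y)$ act on $\Hils$ as $\diag(f,f|_{\partial Y})$. By
\eqref{eq:ambient}, these operators are central in $\Sigma$.

\section{$\Gamma$-Boutet de Monvel algebra}\label{sec:Gamma}

The shift $u_g\in\Bounded(\Hils)$ is the partial isometry that sends $\psi$
to $\psi\circ\theta_{g^{-1}}$ over $Y_g$ and to zero elsewhere. Conjugation
by the $u_g$ defines a partial action on $\Sigma$. By \eqref{eq:collar} and
the coordinate invariance of the symbols \cite[Theorem~2.4.11]{Gru96}, it
is the action induced by the codifferentials on $S^*Y$ and $S^*\partial Y$,
with the trivial action on $\W$. In particular, \eqref{eq:ses1} and
\eqref{eq:ses2} are equivariant.

Let $\A=\overline{\Psi_\Gamma(Y,\partial Y)}$ be the $C^*$-algebra
generated by $\Psi(Y,\partial Y)$ and the shifts. Let $\A_0\subseteq\A$ be
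generated by the shifts and the operators $\diag(f,h)$ with $f\in C(Y)$,
$h\in C(\partial Y)$. The rule $a\delta_g\mapsto au_g$ defines surjective
$*$-homomorphisms
\begin{equation}\label{eq:iso}
(C(Y)\oplus C(\partial Y))\rtimes\Gamma\longrightarrow\A_0,\qquad
\Sigma\rtimes\Gamma\longrightarrow\A/\Compact.
\end{equation}

\begin{proposition}\label{prop:iso}
If $\Gamma$ is amenable and acts topologically freely on $Y$, both maps in
\eqref{eq:iso} are isomorphisms.
\end{proposition}

The proof is the usual localization argument, cf.\ \cite{AL94,Leb05}. We
include it because it shows that the further hypothesis of \cite{ESS26},
topological freeness on $\operatorname{Prim}\Sigma$, need not be imposed.

\begin{proof}
Let $\pi$ be either map. It is isometric on the coefficient algebra. Take a
finite sum $x=\sum a_g\delta_g$, and let $F$ be the union of the fixed point
sets of the $g\ne e$ occurring in it. Then $Y\setminus F$ is dense in $Y$,
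and by \eqref{eq:collar} $\partial Y\setminus F$ is dense in $\partial Y$.

The element $a_e$ is a pair of continuous functions on bundles over $Y$ and
$\partial Y$. Given $\gamma>0$, it therefore takes a value of norm greater
than $\|a_e\|-\gamma$ over some point $y\notin F$. Choose $f\in C(Y)$ with
$0\le f\le1$, $f(y)=1$, and support so small that $fu_gf=0$ for all
$g\ne e$ occurring in $x$. Then
\[
\|\pi(x)\|\ge\|f\pi(x)f\|=\|f^2a_e\|>\|a_e\|-\gamma.
\]
Hence $\|E(x)\|\le\|\pi(x)\|$, and by continuity this holds for all $x$ in
the crossed product. If $\pi(x)=0$, then $E(x^*x)=0$, and $x=0$ by (C3).
\end{proof}

From now on we assume that $\Gamma$ is amenable and acts topologically
freely on $Y$. We treat \eqref{eq:iso} as identifications and write
$\sigma\colon\A\to\Sigma\rtimes\Gamma$ for the quotient map.

\section{Homotopy classification}\label{sec:homotopy}

\subsection{Ell-groups}
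Let $f\colon A\to B$ be unital. The group $K_0(C_f)$ is naturally the group
of stable homotopy classes of \emph{relative cycles} $(x,P,Q)$. Here
$P,Q\in\Mat_N(A)$ are projections, $x\in f(Q)\Mat_N(B)f(P)$, and there is
$y\in\Mat_N(B)$ with $yx=f(P)$ and $xy=f(Q)$. The projection $C_f\to A$
sends the class of the cycle to $[P]-[Q]$; see \cite{Sav05,CMR07}. For
nonunital $f$ one first adjoins units to $A$ and $B$. This does not change
$K_*(C_f)$, since the cone of $\id_\C$ is contractible.

An \emph{elliptic triple} $(D,P,Q)$ consists of projections
$P,Q\in\Mat_N(\A_0)$ and an operator $D=QDP\in\Mat_N(\A)$ such that
$(\sigma(D),P,Q)$ is a relative cycle for $\A_0\to\A/\Compact$. It is
\emph{trivial} if $D\in\Mat_N(\A_0)$. Elliptic triples, modulo homotopy and
addition of trivial triples, form the group $\Ell(\A_0,\A)$. The index of a
triple is that of the Fredholm operator $D\colon P\Hils^N\to Q\Hils^N$.

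\begin{theorem}[{\cite[Theorem~4]{Sav05}}]\label{thm:savin}
The map $[(D,P,Q)]\mapsto[(\sigma(D),P,Q)]$ is an isomorphism from
$\Ell(\A_0,\A)$ onto the $K_0$-group of the cone of $\A_0\to\A/\Compact$.
\end{theorem}

The map $\A_0\to\A/\Compact$ is induced by
$C(Y)\oplus C(\partial Y)\to\Sigma$, $(f,h)\mapsto\sigma(\diag(f,h))$. The
latter restricts to a map of ideals
\[
m\colon C_0(Y^\circ)\oplus C(\partial Y)\longrightarrow J.
\]
By \eqref{eq:ses1}, the induced map of quotients is the identity of
$C(\partial Y)$, whose cone has $K_*^\Gamma=0$. Theorem~\ref{thm:savin}
therefore gives
\begin{equation}\label{eq:ell}
\Ell(\A_0,\A)\cong K_0^\Gamma(C_m).
\end{equation}

\subsection{Construction of a split}
Fix a real function $\chi\in C_c^\infty([0,\varepsilon))$ equal to $1$ near
$0$. For $h\in C(\partial Y)$ and $w\in\W_0$ set
\begin{equation}\label{eq:Phi}
\Phi(h\otimes w)=
\Bigl(h(x')\,\dot w\bigl(e^{2i\chi(x_n)\varphi}\bigr),\ h(x')\,w\Bigr)
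\in C(S^*Y)\oplus C(S^*\partial Y,\W).
\end{equation}
Since $\dot w(1)=0$, the first entry vanishes where $\chi(x_n)=0$. We
extend it by zero outside the collar.

\begin{lemma}\label{lem:Phi}
Formula \eqref{eq:Phi} defines an equivariant $*$-homomorphism
$\Phi\colon C(\partial Y)\otimes\W_0\to J$, and $\Phi(h\otimes p)=m(0,h)$.
\end{lemma}

\begin{proof}
Both entries are given by evaluations on $C(\partial Y,\W_0)$, so $\Phi$ is
a $*$-homomorphism. It is equivariant by \eqref{eq:collar} and the
invariance of $\varphi$. As $\dot p=0$, we have
$\Phi(h\otimes p)=(0,hp)=m(0,h)$.

It remains to check the range. By \eqref{eq:ses2} there is $a$ with
$(a,hw)\in J$. Over $\partial Y$, the function $a$ agrees with the first
entry of \eqref{eq:Phi}: for $\xi'\ne0$ this is \eqref{eq:compat}, and for
$\xi'=0$ both vanish. So $\Phi(h\otimes w)-(a,hw)$ lies in
$C_0(S^*Y^\circ)\subseteq J$.
\end{proof}

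For a projection $P\in\Mat_N(C(\partial Y)\rtimes\Gamma)$, the element
$x_P=1+P\otimes(S-1)$ satisfies
\begin{equation}\label{eq:xP}
x_P^*x_P=1,\qquad x_Px_P^*=1-P\otimes p.
\end{equation}
Using (C2), put
\[
w_P=1+\tilde\Phi(P\otimes(S-1))\in\Mat_N(\Sigma\rtimes\Gamma),\qquad
Q_P=\diag(1,1-P)\in\Mat_N(\A_0).
\]
By Lemma~\ref{lem:Phi}, $w_P^*w_P=1$ and $w_Pw_P^*=\sigma(Q_P)$. Hence
$(W_P,1,Q_P)$ is an elliptic triple for every operator $W_P=Q_PW_P$ with
symbol $w_P$.

\begin{theorem}\label{thm:main}
Suppose that Assumption~\ref{ass} holds, that $\Gamma$ is amenable and that
the partial action on $Y$ is topologically free. Then there is an
isomorphism
\[
\iota+s\colon K_0(C_0(T^*Y^\circ)\rtimes\Gamma)\oplus
K_0(C(\partial Y)\rtimes\Gamma)\longrightarrow\Ell(\A_0,\A),
\]
where $\iota$ is induced by the inclusion $C_0(S^*Y^\circ)\subseteq\Sigma$
and $s[P]=[(W_P,1,Q_P)]$.
\end{theorem}

\begin{proof}
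The equivariant commutative diagram
\[
\begin{tikzcd}[column sep=small]
0\arrow[r]&C_0(S^*Y^\circ)\arrow[r]&J\arrow[r]
&C(S^*\partial Y)\otimes\W_0\arrow[r]&0\\
0\arrow[r]&C_0(Y^\circ)\arrow[r]\arrow[u,"m_\circ"]
&C_0(Y^\circ)\oplus C(\partial Y)\arrow[r]\arrow[u,"m"]
&C(\partial Y)\arrow[r]\arrow[u,"m_\partial"]&0
\end{tikzcd}
\]
gives an exact sequence $0\to C_{m_\circ}\to C_m\to C_{m_\partial}\to0$.
The map $m_\circ$ is the pullback to the cosphere bundle. Taking
$(1+|\xi|)^{-1}$ as the cone parameter identifies $C_{m_\circ}$
equivariantly with $C_0(T^*Y^\circ)$. By Lemma~\ref{lem:bott},
$K_i^\Gamma(C_{m_\partial})\cong K_i^\Gamma(C(\partial Y))$. The six-term
sequence thus reads
\begin{equation}\label{eq:six}
\cdots\longrightarrow K_i^\Gamma(C_0(T^*Y^\circ))
\xrightarrow{\ \iota\ }K_i^\Gamma(C_m)
\xrightarrow{\ q_*\ }K_i^\Gamma(C(\partial Y))\longrightarrow\cdots,
\end{equation}
where $q$ is the projection
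$C_m\to C_0(Y^\circ)\oplus C(\partial Y)\to C(\partial Y)$.

Define $j\colon C(\partial Y)\to C(\partial Y)\otimes\W_0$ by
$j(h)=h\otimes p$. By Lemma~\ref{lem:Phi},
\[
\kappa\colon C_j\longrightarrow C_m,\qquad
\kappa(h,b)=((0,h),\Phi\circ b),
\]
is an equivariant $*$-homomorphism. The composition $q\kappa$ is the
projection $C_j\to C(\partial Y)$, so $(q\kappa)_*$ is an isomorphism by
Lemma~\ref{lem:bott}. Hence $s=\kappa_*(q\kappa)_*^{-1}$ is a right inverse
of $q_*$ for both $i=0$ and $i=1$. Both connecting maps in \eqref{eq:six}
therefore vanish, and $\iota+s$ is an isomorphism onto $K_0^\Gamma(C_m)$.
This group is $\Ell(\A_0,\A)$ by \eqref{eq:ell}.

Finally, by \eqref{eq:xP}, $(x_P,1,1-P)$ is a relative cycle for the
unitization of $\tilde j$. The map $(q\kappa)_*$ sends its class to
$[1]-[1-P]=[P]$, and $\kappa_*$ sends it to the class of $(w_P,1,Q_P)$.
This is the formula for $s[P]$.
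\end{proof}

\begin{remark}
The classes in the range of $\iota$ have representatives that are trivial
near the boundary. Indeed, let
$\Omega_\delta=Y\setminus(\partial Y\times[0,\delta])$. By continuity of
$K$-theory, such a class comes from a relative cycle $(x_0+x_1,P,Q)$ with
$x_0$ a scalar matrix and $x_1$ a matrix over
$C_0(S^*\Omega_\delta)\rtimes\Gamma$, for some $\delta>0$. Choose $D_1$ with
symbol $x_1$, and a function $\psi$ of $x_n$ that vanishes near
$\partial Y$ and equals $1$ on $\Omega_\delta$. Then
$(Qx_0P+\psi QD_1P\psi,P,Q)$ represents the class.
\end{remark}

\begin{remark}
The isomorphism is the one considered in \cite[Section~8]{ESS26}. The map
$\iota$ is the same by definition. To compare the splits, write
$w_P=1+\tilde P(v-1)$, where $v=(e^{2i\chi\varphi},S)$ and $\tilde P$ is $P$
extended constantly along the collar. Add to the special problem of
\cite{ESS26} the identity on the range of $\diag(0,1-P)$. Its symbol then
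has the same form, with $v$ replaced by $e^{-i\pi\chi}v\diag(1,c)$. The
constant $c\neq0$ reflects the normalization of the potential operator.
Deforming $\pi$ to $0$, and $c$ to $1$ within $\C\setminus\{0\}$, gives a
homotopy of relative cycles.
\end{remark}

\begin{remark}
The splitting of $K_*(\Sigma\rtimes\Gamma)$ in \cite[Section~7]{ESS26} is
obtained from a nowhere vanishing section of $T^*Y^\circ$. To induce a map
of crossed products, this section has to be invariant. An invariant section
need not exist, as the rotations of a disc by multiples of $2\pi/3$ show. A
similar obstacle arises for families \cite{MSS13}. The proof above uses no
such section.
\end{remark}

\subsection{The index on the second summand}
Let $\T=\R/2\pi\Z$, with coordinate $t$ and covariable $\eta$. The
Riemannian product $\hat Y=Y\times\T$, with the partial action
$\theta_g\times\id$, satisfies Assumption~\ref{ass}. Fourier series
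decompose its Hilbert space as
\[
\hat\Hils=\Hils\otimes L^2(\T)=\bigoplus_{k\in\Z}\Hils\otimes e^{ikt}.
\]
For $D\in\Bounded(\hat\Hils)$, let $D_k\in\Bounded(\Hils)$ be the $k$-th
diagonal block. The map $D\mapsto D_k$ is a contraction and preserves
compactness.

Let $\Sigma'$ be the $C^*$-algebra of those principal symbols on $\hat Y$
that do not depend on $t$. For $d\in\Sigma'$, let $r(d)$ be the restriction
of both components of $d$ to $\eta=0$.

\begin{lemma}\label{lem:zero-mode}
If $D\in\overline{\Psi(\hat Y,\partial\hat Y)}$ has symbol $d\in\Sigma'$,
then $D_0$ belongs to $\overline{\Psi(Y,\partial Y)}$ and has symbol
$r(d)$. In particular, $r$ is a unital equivariant $*$-homomorphism
$\Sigma'\to\Sigma$.
\end{lemma}

\begin{proof}
We show, for every $D\in\overline{\Psi(\hat Y,\partial\hat Y)}$, that
$D_0\in\overline{\Psi(Y,\partial Y)}$ and that its symbols arise from those
of $D$ by setting $\eta=0$ and averaging over $t$. This assertion is linear
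in $D$, passes to norm limits and holds for compact $D$. So we may take
$D\in\Psi(\hat Y,\partial\hat Y)$.

For smooth functions with $\sum\phi_\alpha^2=1$, the difference
$D-\sum\phi_\alpha D\phi_\alpha$ is compact. We may therefore assume that
the kernel of $D$ is compactly supported, in both variables, in the product
of a chart of $Y$ and an arc of $\T$. In these coordinates, each of the five
operators in \eqref{eq:BdM} is given by a complete left symbol $c(t,\eta)$;
we suppress the variables and covariables of $Y$. On functions independent
of $t$ it acts as the operator on $Y$ with symbol $c(t,0)$. The
corresponding part of $D_0$ hence has the complete symbol
\[
\frac1{2\pi}\int c(t,0)\,dt.
\]
The covariable $\eta$ is tangential to the boundary. Setting it to zero
thus preserves the symbol estimates, the order, the type and the expansion
into homogeneous terms. It also preserves the transmission condition, which
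concerns derivatives at $(\xi',\eta,\xi_n)=(0,0,\pm1)$. Integration in $t$
preserves all of these as well. So $D_0\in\Psi(Y,\partial Y)$, and its
principal symbols are as claimed.
\end{proof}

As in \eqref{eq:iso}, the rule $d\delta_g\mapsto d\,(u_g\otimes1)$ defines
a $*$-homomorphism
$\hat\pi\colon\Sigma'\rtimes\Gamma\to\Bounded(\hat\Hils)/\Compact$.

\begin{lemma}\label{lem:modes}
For $w\in\Mat_N(\Sigma'\rtimes\Gamma)$, the class $\hat\pi(w)$ has a
representative $\bigoplus_{k\in\Z}W_k$ with $W_k\in\Mat_N(\A)$ and
$\sigma(W_k)=\tilde r(w)$ for all $k$.
\end{lemma}

\begin{proof}
We may take $N=1$. Let $W$ be any representative of $\hat\pi(w)$, with
diagonal blocks $W_k$. Since $(D(u_g\otimes1))_0=D_0u_g$,
Lemma~\ref{lem:zero-mode} gives $W_0\in\A$ and $\sigma(W_0)=\tilde r(w)$
when $w$ is a finite sum. By continuity this holds for all $w$.

The multiplications by $e^{ikt}$ and the rotations $R_\tau$ of $\T$ commute
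with $u_g\otimes1$. Modulo compact operators they commute with $\Sigma'$,
and hence with $W$. For the multiplications, this shows that
$W_k-W_0=(e^{-ikt}We^{ikt}-W)_0$ is compact. For the rotations, it shows
that the integrand in the strong integral
\[
\bigoplus_kW_k-W=\frac1{2\pi}\int_0^{2\pi}(R_\tau WR_\tau^{-1}-W)\,d\tau
\]
is compact for every $\tau$. By dominated convergence, the integral maps
weakly null sequences to norm null sequences. So it is compact.
\end{proof}

\begin{theorem}\label{thm:index}
Under the hypotheses of Theorem~\ref{thm:main}, let
$P\in\Mat_N(C(\partial Y)\rtimes\Gamma)$ be a projection. Then
$W_P\colon\Hils^N\to Q_P\Hils^N$ can be chosen invertible. In particular,
$\ind\circ\,s=0$ on $K_0(C(\partial Y)\rtimes\Gamma)$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:Phi} to $\hat Y$, with the same $\chi$, and restrict to
functions $h$ independent of $t$. This gives an equivariant
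$*$-homomorphism $\Phi'\colon C(\partial Y)\otimes\W_0\to\Sigma'$. At
$\eta=0$ the angle $\varphi$ of $\hat Y$ is that of $Y$, so $r\Phi'=\Phi$.
Put $w=1+\widetilde{\Phi'}(P\otimes(S-1))$. By \eqref{eq:xP} and
Lemma~\ref{lem:Phi},
\[
\tilde r(w)=w_P,\qquad\hat\pi(w^*w)=1,\qquad
\hat\pi(ww^*)=Q_P\otimes1\mod\Compact.
\]
Represent $\hat\pi(w)$ by $\bigoplus W_k$ as in Lemma~\ref{lem:modes}.
Since $w=ww^*w$, we may replace each $W_k$ by $Q_PW_k$. The operators
\[
\bigoplus_k(W_k^*W_k-1)\qquad\text{and}\qquad\bigoplus_k(W_kW_k^*-Q_P)
\]
are compact, so their blocks tend to zero in norm as $|k|\to\infty$. Hence
$W_k\colon\Hils^N\to Q_P\Hils^N$ is invertible for large $|k|$. Its symbol
is $w_P$, so we can take $W_P=W_k$. The classes $[P]$ generate
$K_0(C(\partial Y)\rtimes\Gamma)$, which gives the last assertion.
\end{proof}

\end{document}
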